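# Conjugacy in Rearrangement Groups without Strand Diagrams

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Tarocchi's theorem that the conjugacy problem is solvable in the rearrangement group of every expanding, reduction-confluent edge replacement system. A pigeonhole argument leaves finitely many candidates for a conjugator away from the periodic part of an element. On the periodic part, the question becomes a bounded search among finite graphs.

## Introduction

To solve the **conjugacy problem** in a group is to give an algorithm that, on input $f$ and $g$, decides whether $hf=gh$ for some $h$. The **conjugacy search problem** asks for such an $h$. For Thompson's group $V$ a solution is due to Higman [Hig74], and for $F$ to Guba and Sapir [GS97]. Belk and Matucci [BM14] treated $F$, $T$ and $V$ together with strand diagrams.

Tarocchi [Tar23, Tar24] extended strand diagrams to the rearrangement groups of Belk and Forrest [BF19]. Three chapters of the dissertation [Tar24] have their own Main Theorem. We reprove that of Chapter 5, which is the conjugacy theorem of the title.

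> **Main Theorem.** *The rearrangement group of an expanding edge replacement system with reduction-confluent rules has solvable conjugacy problem and conjugacy search problem. Both problems are also solvable in:*
>
> - *the Higman–Thompson groups $F_{n,r}$, $T_{n,r}$, $V_{n,r}$, which include $F$, $T$, $V$;*
> - *the basilica, rabbit, airplane, dendrite, Vicsek and bubble bath rearrangement groups;*
> - *the Houghton groups and the groups $QF$, $QT$, $QV$;*
> - *the topological full groups of edge shifts.*

The original proof develops labeled strand diagrams and five kinds of transformations of their closures. It then compares reduced closed diagrams using graph cohomology and a study of stable and vanishing labels. The later papers [Tar25, Tar26], which concern groups without gluing, also rely on closed diagrams. We need none of this machinery, and the proof of the first assertion quotes no earlier theorem.

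The strategy has precedents. Separating the periodic part and finding finitely many candidates on the rest is Higman's approach to $V_{n,r}$ [Hig74, BDR16]; see also [Sal10]. The dynamics in Section 2 is usually derived from Brin's revealing pairs [Bri04]. We obtain it instead by the pumping argument familiar from pushdown automata. The blocks of Section 3 are the flow components of [Ble+13], and recovering a conjugator from a germ is the idea behind the stair algorithm of [KM12]. The use of commutative monoids for one family of examples is taken from [Tar25].

Our contribution is to carry out this strategy in the presence of gluing. The key step is Lemma 4.6, which passes from single reductions to whole orbits of reductions, a passage that is not spelled out in [Tar24].

### Organization of the paper

Section 1 fixes notation. Sections 2 and 3 deal with the non-periodic part and hold for all expanding systems. Section 4 deals with the periodic part. Section 5 gives the algorithm and checks the examples.

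## 1. Rearrangement Groups

Graphs are finite, directed and edge-colored, and have no isolated vertices. Loops and parallel edges are allowed. We write $|\Gamma|$ for the number of edges of $\Gamma$.

An **edge replacement system** consists of a base graph $X_0$ and, for each of finitely many colors $c$, a graph $X_c$ with two distinct vertices $\iota,\tau$. These are its **ends**, and its other vertices are **inner**. Systems are always assumed to be **expanding**: each $X_c$ has at least two edges and an inner vertex, and no edge joins its two ends. For the sake of the Houghton groups and $QF$, $QT$, $QV$, we also allow **inert** colors, which have no replacement graph. They stand for the null-expanding colors of [Tar24].

To expand a $c$-colored edge is to replace it with a copy of $X_c$, attached along the ends. Repeating this gives the **expansions** of a graph $\Gamma$. Their edges are named by **words**: expanding $w$ creates the edges $wa$, where $a$ is an edge of the replacement graph.

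The **symbol space** $\Omega(\Gamma)$ consists of the infinite sequences obtained in this way, together with the words of inert color. It is compact, and the **cones** $[w]$, of points with prefix $w$, form a basis of clopen sets. Distinct words have distinct cones, and partitions into cones correspond to expansions. A point is **rational** if it is finite or eventually periodic. Every cone contains a rational point.

**Definition 1.1.** A **rearrangement** $\Gamma\to\Gamma'$ is a map $\Omega(\Gamma)\to\Omega(\Gamma')$ of the form $w\alpha\mapsto\phi(w)\alpha$, where $\phi$ is an isomorphism from an expansion of $\Gamma$ to an expansion of $\Gamma'$. The rearrangements $X_0\to X_0$ form the **rearrangement group** $G$.

This is the description of $G$ by graph pair diagrams [BF19]. We put $\Omega=\Omega(X_0)$.

We say that $f$ is **canonical** on a word $w$, and write $f(w)=v$, if $v$ has the color of $w$ and $f(w\alpha)=v\alpha$ for all $\alpha$. Then $f(wu)=vu$ for every word $wu$. A rearrangement is canonical on all inert words and on all long enough words.

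A color-preserving bijection between the edges of two expansions defines a rearrangement if and only if it is a graph isomorphism. Indeed, expanding an edge and its image neither creates nor destroys this property, because every vertex of $X_c$ lies on an edge. Thus we can decide whether a prefix-exchange map is a rearrangement, and compute its action on vertices.

**Remark 1.2.** A clopen set $U\subseteq\Omega$ and its complement correspond to two subgraphs of a large enough expansion. The finite set $\partial U$ of their common vertices does not depend on the expansion. A rearrangement taking $U$ onto $U'$ is the same thing as a pair of rearrangements $U\to U'$ and $\Omega\setminus U\to\Omega\setminus U'$ that restrict to the same bijection $\partial U\to\partial U'$.

## 2. Traps

Fix $f\in G$.

**Definition 2.1.** A cone $[w]$ is a **trap** if $f^k(w)=wu$ for some $k\ne0$ and some possibly empty $u$. It is **neutral** if $u$ is empty. Otherwise it is **attracting** if $k>0$ and **repelling** if $k<0$.

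A neutral trap is fixed pointwise by $f^k$. For any other trap, the cones $f^{kq}[w]=[wu^q]$ shrink strictly to the point $w\overline u=wuuu\cdots$. So $w\overline u$ is the only periodic point of $[w]$, and it is not isolated.

**Lemma 2.2.** *Every orbit meets a trap. The forward orbit of a non-periodic point meets an attracting trap.*

*Proof.* Choose $d$ such that $f$ and $f^{-1}$ are canonical on all words of length at least $d$. Let $x_n=f^n(x)$. If $x$ is finite and periodic, then $[x]$ is a neutral trap. Otherwise, after discarding finitely many terms, every $x_n$ with $n\ge0$ has a prefix $p_n$ of length $d$.

Put $\ell_n=|f^n(p)|-|p|$, where $p$ is any prefix of $x$ on which $f^n$ is canonical. We claim the following, whether $m$ is larger or smaller than $n$.

> $(*)$ If $p_m=p_n$ and $\ell_j\ge\ell_n$ for all $j$ between $n$ and $m$ inclusive, then $f^{m-n}(p_n)=p_nu$ with $|u|=\ell_m-\ell_n$.

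Indeed, apply $f^{\pm1}$ to $p_n$ one step at a time. The length never drops below $d$, so each step is canonical, and we arrive at the prefix of $x_m$ of length $d+\ell_m-\ell_n$.

Suppose that $(\ell_n)_{n\ge0}$ is bounded below. Then infinitely many $n$ satisfy $\ell_j\ge\ell_n$ for all $j\ge n$. Two of them have the same prefix $p_n$, and by $(*)$ the cone $[p_n]$ is a neutral or attracting trap. If it is neutral, then $x$ is periodic.

Otherwise, infinitely many $n$ satisfy $\ell_j>\ell_n$ for all $0\le j<n$, and infinitely many of these have the same prefix $w$. By $(*)$ we have $f^{-k}(w)=wu$ with $k>0$ and $u$ non-empty. Passing to a residue class modulo $k$, we find an $n$ such that $x_{n+kq}\in[w]$, that is $x_n\in[wu^q]$, for arbitrarily large $q$. So $x_n=w\overline u$ lies in a trap, and $x$ is periodic. ∎

Let the **periodic part** $P_f$ be the interior of the set of periodic points of $f$, and let $H_f=\Omega\setminus P_f$.

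**Corollary 2.3.** *One can compute a finite cover of $\Omega$ by translates $f^n[w]$ of traps. The union of the neutral ones is $P_f$, and the union of the others is $H_f$. In particular, $P_f$ is clopen and $f$ has finite order on it.*

*Proof.* Such a cover exists by Lemma 2.2 and compactness, so exhaustive search finds one. Neutral translates lie in $P_f$. The others contain no non-empty open set of periodic points, so they miss $P_f$. ∎

**Corollary 2.4.** *One can decide whether a rational point is periodic. Given non-periodic rational points $y,y'$, one can find the unique $j$ with $f^j(y)=y'$, or decide that there is none.*

*Proof.* Search simultaneously for a period of $y$, and for $n\geq 0$ and an attracting trap $[w]$, with $f^k(w)=wu$, such that $f^n(y)\in[w]\setminus\{w\overline u\}$. By Lemma 2.2, exactly one search succeeds.

In the second case, the set $\bigcup_{0\le r<k}f^r[wu^q]$ contains $f^j(y)$ for all $j\ge n+kq$. As $q$ grows these sets shrink to a periodic orbit, so we can find one that misses $y'$. This bounds $j$ from above. The same argument for $f^{-1}$ bounds it from below. ∎

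## 3. The Non-periodic Part

Fix $f,g\in G$. A **conjugator** is an $h\in G$ with $hf=gh$. It maps $P_f$ onto $P_g$ and $H_f$ onto $H_g$.

**Lemma 3.1.** *Suppose that $f^k(w)=wu$ with $u$ non-empty, and that $g^{-k}$ is canonical on all words of length at least $D$. For every conjugator $h$, some $g^jh$ maps $w$ canonically to a word of length less than $D$.*

*Proof.* For large $q$ the map $h$ is canonical on $wu^q$, so $g^{kq}h=hf^{kq}$ is canonical on $w$. Let $v$ be a shortest word of the form $g^jh(w)$ with $j\in\mathbb Z$. Then $g^k(v)=g^jh(wu)=vu$. If $g^{-k}$ were canonical on $v$, say $g^{-k}(v)=v'$, we would have $v'u=g^{-k}(vu)=v$, and $v'$ would be shorter. Hence $|v|<D$. ∎

**Proposition 3.2.** *One can compute a finite list of prefix-exchange maps on $H_f$ such that, if $f$ and $g$ are conjugate, some conjugator restricts to a map in the list.*

*Proof.* Write $H_f=U_1\cup\dots\cup U_m$ with $U_i=f^{n_i}[w_i]$, as in Corollary 2.3. By Lemma 3.1 and the identity $h=g^{n_i}hf^{-n_i}$, every conjugator satisfies
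$$h|_{U_i}=g^{j_i}\theta_i,$$
where $j_i\in\mathbb Z$ and $\theta_i$ belongs to a computable finite set of prefix-exchange maps. Fix a choice of the $\theta_i$. It remains to bound the $j_i$.

Join $i$ to $i'$ if $f^\varepsilon(U_i)$ meets $U_{i'}$ for some $\varepsilon\in\{0,1\}$. In that case, pick a non-periodic rational point $x\in U_i$ with $f^\varepsilon(x)\in U_{i'}$. One exists because the only periodic point of $U_i$ is not isolated. The identity $hf^\varepsilon=g^\varepsilon h$ gives
$$g^{\varepsilon+j_i-j_{i'}}\,\theta_i(x)=\theta_{i'}(f^\varepsilon x),$$
and neither side is periodic under $g$. So Corollary 2.4 either computes $j_i-j_{i'}$ or rules out our choice of the $\theta_i$.

A **block** is the union of the $U_i$ over a connected class of indices. The blocks are clopen and partition $H_f$. The bijection $f$ maps each of them into itself, hence onto itself. Choose $N\ge1$ such that $f^N$ fixes $\partial K$ pointwise for every block $K$.

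By Remark 1.2, the map that equals $f^N$ on $K$ and the identity elsewhere belongs to $G$, and it commutes with $f$. Multiplying $h$ on the right by this map adds $N$ to the exponents $j_i$ of $K$ and changes no others. We may therefore assume that one chosen exponent in each block lies in $\{0,\dots,N-1\}$. These exponents determine all the others. ∎

## 4. The Periodic Part

### 4.1 Graphs with a Cyclic Action

Let $Q$ be a finite cyclic group. A **$Q$-graph** is a graph with an action of $Q$ and an invariant set of **marked** vertices. Isomorphisms of $Q$-graphs must commute with $Q$ and fix each marked vertex. Two $Q$-graphs are **equivalent** if there is a rearrangement between them with these two properties.

A **move** is the expansion of all the edges in one orbit, or the inverse of this operation. An inverse move may not delete a marked vertex.

**Lemma 4.1.** *Equivalent $Q$-graphs have isomorphic $Q$-invariant expansions. Hence two $Q$-graphs are equivalent if and only if, up to isomorphism, a chain of moves joins them.*

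*Proof.* Let $h$ be an equivalence. Elements of $Q$ are canonical on all words, so the set of words on which $h$ is canonical is $Q$-invariant. Its prefix-minimal elements are the edges of an invariant expansion, which $h$ maps isomorphically onto an invariant expansion. Invariant expansions are reached by moves, and every move is an equivalence. ∎

### 4.2 Reduction-confluent Rules

A **redex** of color $c$ in a graph $\Gamma$ is a copy $R$ of $X_c$, possibly with its two ends identified, that contains every edge of $\Gamma$ at each of its inner vertices. If $\Gamma$ has marked vertices, none of them may be inner in $R$. The **reduction** $\Gamma/R$ is obtained by replacing $R$ with a single $c$-colored edge. Two redexes **overlap** if they share an edge. Redexes that do not overlap can be reduced in either order.

**Definition 4.2** ([Tar24]). The rules are **reduction-confluent** if, for every graph, any two graphs obtained from it by sequences of reductions can be reduced further to isomorphic graphs.

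**Remark 4.3.** Some examples use the following two conventions. The rest of this section holds word for word under either or both.

- **(U)** If $X_c$ has an automorphism that swaps its ends, isomorphisms and redexes may ignore the directions of $c$-colored edges, as in [Tar24]. Lemma 4.1 is unaffected, since reversing an orbit of such edges gives an equivalent $Q$-graph: expand the orbit and apply the automorphism.
- **(L)** If neither the base graph nor any replacement graph has a $c$-colored loop, we may discard all graphs with such a loop, and all reductions that create one. Expansions never create such loops, so the chains of Lemma 4.1 survive.

For the rest of this section, the rules are reduction-confluent.

**Lemma 4.4.** *Confluence also holds for graphs with marked vertices, with isomorphisms that fix the marks.*

*Proof.* Since no edge of $X_c$ joins its two ends, an edge between two distinct vertices that cannot be inner lies in no redex.

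Join each marked vertex to two new vertices of its own by two bundles of parallel edges. Make the sizes of all bundles distinct, and larger than twice the number of edges of the graph and of each $X_c$. The endpoints of the bundles have too large a degree to be inner, so the bundles lie in no redex. Thus the reduction sequences of the enlarged graph are exactly those of the marked graph. An isomorphism between two results preserves each bundle, so it fixes each marked vertex. ∎

A **bridge** of $X_c$, or of a redex, is a class of edges under the equivalence relation generated by sharing an inner vertex.

**Lemma 4.5.**

*(a) Every bridge of $X_c$ touches both ends. In particular, $X_c$ is connected.*

*(b) If two redexes $R,R'$ overlap and no end of either is inner in the other, then they have the same color and the same ends, in the same order unless (U) applies.*

*Proof.* We first prove (b) when each redex has distinct ends. Mark all their ends in the graph $W=R\cup R'$, and let $e,e'$ be the edges that replace $R,R'$. These join distinct marked vertices, so they are never reduced. By Lemma 4.4, some sequence of reductions of $W/R'$ yields a graph with an edge that has the color and endpoints of $e$.

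Besides $e'$, the graph $W/R'$ consists of fewer than $|R|$ edges of $R$. None of them has the endpoints of $e$. They are also too few to produce a new edge of the color of $e$, which takes $|R|$ edges. So the edge in question is $e'$, as required.

For (a), suppose that a bridge $Z$ misses one end, say $\tau$. Duplicate all of $X_c$ except $Z$ and $\iota$. The resulting graph has two redexes that share $Z$ and have different terminal ends, contradicting the case just proved.

By (a), every edge of a redex has an inner endpoint. So loops at marked vertices are never reduced either, and the argument for (b) applies in general. ∎

### 4.3 Reducing Whole Orbits

An inverse move reduces an orbit $QR$ of pairwise non-overlapping redexes, each of which is fixed pointwise by its stabilizer. We denote the result by $\Gamma/QR$.

**Lemma 4.6.** *Let $\Gamma/QR$ and $\Gamma/QR'$ be obtained by inverse moves. Either further inverse moves take them to isomorphic $Q$-graphs, or $\Delta=QR\cup QR'$ is a union of connected components of $\Gamma$.*

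*Proof.* If the orbits share no edge, the two moves commute. So assume that $R$ overlaps $R'$. As $Q$ is abelian, all edges of $\Delta$ then have the same stabilizer, which fixes $\Delta$ pointwise. Note that $R$ overlaps $qR'$ exactly when $R'$ overlaps $q^{-1}R$.

*Case 1: $R$ overlaps only one translate of $R'$.* Then distinct translates of $W=R\cup R'$ share no edge. Mark the vertices of $W$ that are inner in neither redex. The remaining vertices are unmarked in $\Gamma$ and meet no edge outside $W$. By Lemma 4.4, the graphs $W/R$ and $W/R'$ have a common reduction fixing the marks. Perform it in all translates of $W$ at once.

*Case 2: for some overlapping pair, say $R,R'$, no end of either is inner in the other.* By Lemma 4.5(b), the graphs $QR$ and $QR'$ are expansions of the same orbit of edges. Let $A$ be their common set of ends. Cutting $\Delta$ at $A$ breaks it into bridges, so two bridges are equal or share no edge.

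Up to equivariant isomorphisms fixing $A$, the graphs $QR$ and $QR'$ contain equally many orbits of bridges of each type. This remains true after removing the orbits that they share. Thus $QR'\setminus QR\cong QR\setminus QR'$ over $A$, and so $\Gamma/QR\cong\Gamma/QR'$.

*Case 3: neither case holds.* Then each redex of either orbit overlaps at least two redexes of the other. We claim that, if a translate $R''$ of $R'$ overlaps $R$, then some end of $R$ is inner in $R''$.

If not, some end of $R''$ is inner in $R$, since Case 2 fails. By Lemma 4.5(a), every bridge of $R''$ then has an edge in $R$. A bridge could only leave $R$ through an end of $R$ that is inner in $R''$, and there is none. So $R''\subseteq R$, and $R''$ overlaps only one translate of $R$, a contradiction.

Distinct translates of $R'$ have no common inner vertex, so the claim shows that both ends of $R$ are inner in translates of $R'$. The symmetric statement holds for $R'$. Hence every vertex of $\Delta$ is inner in some redex of $\Delta$, and no other edge of $\Gamma$ touches $\Delta$. ∎

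**Proposition 4.7.** *For reduction-confluent rules, equivalence of $Q$-graphs is decidable.*

*Proof.* By Lemma 4.5(a), moves preserve connected components. By trying all matchings of orbits of components, we may assume that $Q$ is transitive on the components of each of the given graphs $\Gamma_1,\Gamma_2$. Put
$$M=\max\Big\{|\Gamma_1|,\ |\Gamma_2|,\ 2|Q|\max_c|X_c|\Big\}.$$

Suppose that a chain of moves joins $\Gamma_1$ to $\Gamma_2$, and that a largest term $\Gamma$ has more than $M$ edges. Its neighbors in the chain are of the form $\Gamma/QR$ and $\Gamma/QR'$. The second alternative of Lemma 4.6 would give $\Gamma=\Delta$, and hence $|\Gamma|\le M$. So the first alternative holds, and $\Gamma$ can be bypassed through smaller graphs.

This lowers the maximal size in the chain, or the number of terms that attain it. Eventually all terms have at most $M$ edges. There are finitely many such $Q$-graphs up to isomorphism, and we search among them. ∎

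## 5. Solving the Conjugacy Problem

### 5.1 The Algorithm

Let $f,g\in G$.

1. Compute $P_f$ by Corollary 2.3. Consider the words $w$ with $[w]\subseteq P_f$ on which all powers of $f$ are canonical. As $f$ has finite order on $P_f$, the minimal such words partition $P_f$ and are permuted by $f$. They span a graph $\Gamma_f$ on which $f$ acts as an automorphism. Define $\Gamma_g$ likewise. Take a finite cyclic group $Q$ whose generator acts on these graphs as $f$ and as $g$.
2. Compute the list of Proposition 3.2. Keep those $\eta$ that are rearrangements $H_f\to H_g$ with $\eta f=g\eta$ and $\eta(\partial P_f)=\partial P_g$.
3. For each such $\eta$, mark $\partial P_f$ and $\partial P_g$, identify them by $\eta$, and test whether the $Q$-graphs $\Gamma_f$ and $\Gamma_g$ are equivalent.

By Remark 1.2, the test succeeds exactly when $\eta$ extends to a conjugator. By Proposition 3.2, some test succeeds exactly when $f$ and $g$ are conjugate. In that case, enumerating $G$ finds a conjugator. We have proved the following.

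**Theorem 5.1.** *Suppose that equivalence is decidable for the $Q$-graphs that are subgraphs of expansions of $X_0$, with $Q$ part of the input. Then $G$ has solvable conjugacy problem and conjugacy search problem.*

Together with Proposition 4.7, this proves the first assertion of the Main Theorem.

### 5.2 The Examples

Definition 4.2 quantifies over all graphs, and by Lemma 4.5(a) it excludes disconnected replacement graphs such as that of $V$. We therefore check the hypothesis of Theorem 5.1 for each family, using the systems of [Tar24].

In the first three families we show that overlapping redexes have isomorphic reductions. Reductions are then locally confluent and terminating, hence confluent by Newman's lemma [New42], and Proposition 4.7 applies.

**Strings of beads.** In the following systems the replacement graph is a string of identical beads, joined by single edges, from $\iota$ to $\tau$.

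| System | Beads |
|---|---|
| $F_{n,r}$, $T_{n,r}$ | $n-1$ bare vertices |
| basilica, rabbits | one vertex carrying loops |
| dendrites, with (U) | one vertex carrying $n-2$ leaves |
| bubble bath, with (U) | one pair of vertices joined by a double edge |

If a vertex has spare leaves, the choice among them does not matter up to isomorphism. Overlapping redexes lie in the same maximal string or necklace of beads. Reducing either removes the same number of beads from it, so the results are isomorphic.

**The Vicsek family.** The replacement graph is $\iota\to y\leftarrow z\to\tau$, with $n-2$ leaves attached to $z$. The beads now alternate between sinks and sources. A reduction removes two consecutive beads, so the same argument applies.

**The airplane.** The blue replacement graph is a blue string with one bead, a red $2$-cycle on vertices $x,y$. The red one is a red string with one bead, a vertex $z$ carrying a blue edge to a leaf. We use (U) for blue and (L) for red. Redexes of the same color are handled as above. If a red redex overlapped a blue one, then $z\in\{x,y\}$. The red reduction would then create a red loop, which (L) excludes.

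**Disjoint edges.** For $V_{n,r}$, the Houghton groups, $QV$ and topological full groups of edge shifts, every expansion is a disjoint union of edges. (In the graph defining an edge shift, dead ends are deleted, and the edge leaving a vertex of out-degree one is contracted, or gives an inert color if it is a loop [Tar25, §2.2].) Hence no marked vertices arise in the algorithm.

Such a $Q$-graph is determined by giving, for each subgroup $S\le Q$, the multiset of colors of its edge orbits with stabilizer $S$. Consider the commutative monoid generated by the colors, with a relation equating each non-inert $c$ to the sum of the colors of the edges of $X_c$. By Lemma 4.1, two such $Q$-graphs are equivalent exactly when, for each $S$, their multisets are equal in this monoid. Every finitely presented commutative monoid has decidable word problem [MM82].

**The groups $QF$ and $QT$.** Here a blue edge is replaced by a blue path of length two and an isolated inert red edge. Only vertices of blue edges can be marked. For each $S\le Q$, consider the number of red orbits with stabilizer $S$ minus the number of blue orbits with stabilizer $S$. Expanding an orbit preserves these numbers.

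By Lemma 4.1, equivalent $Q$-graphs have the same numbers, and their blue subgraphs are equivalent under the rule of $F$. Conversely, if both conditions hold, expand until the blue subgraphs are isomorphic; the red orbits then match as well. Both conditions are decidable, the second by Proposition 4.7.

This completes the proof of the Main Theorem. ∎
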